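\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irrs}{\operatorname{Irr}_{3',\sigma}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\normal}{\trianglelefteq}

\title[Galois-fixed characters and Sylow $3$-subgroups]{Galois-fixed characters in the principal block and generators of Sylow $3$-subgroups: a short proof}
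\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C20, 20D20}
\keywords{Height-zero characters, Galois automorphisms, principal block, Sylow subgroups}

\begin{document}

\begin{abstract}
Ketchum, Mart\'inez, Rizo and Schaeffer Fry proved that a finite group has $2$-generated Sylow $3$-subgroups if a certain Galois automorphism fixes exactly $6$ or $9$ height-zero characters of its principal $3$-block. We give a short proof, starting, as they do, from the known cyclic and almost simple cases. The main new step is a classification-free counting argument that treats all normal subgroups whose quotient has a nontrivial cyclic Sylow $3$-subgroup at once.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem 12 asks how much of a Sylow subgroup can be seen in the character table of a finite group. For the primes $2$ and $3$, small values of the number of generators are reflected in the action of a single Galois automorphism on the principal block \cite{RSV20,NRSV21}. Here the prime is $3$, and $\sigma$ is the automorphism of $\mathbb{Q}^{\mathrm{ab}}$ that raises roots of unity of $3$-power order to the fourth power and fixes those of order prime to $3$. For a finite group $G$ with principal $3$-block $B_0(G)$, put
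\[
\X(G)=\{\chi\in\Irr(B_0(G)) : 3\nmid\chi(1),\ \chi^\sigma=\chi\},\qquad \kappa(G)=|\X(G)|.
\]
Our aim is a short proof of the main theorem of Ketchum, Mart\'inez, Rizo and Schaeffer Fry \cite[Thm.~A]{KMRS26}.

\begin{theoA}\label{thm:A}
Let $P$ be a Sylow $3$-subgroup of a finite group $G$. If $\kappa(G)\in\{6,9\}$, then $|P:\Phi(P)|=9$.
\end{theoA}

This statement and its converse were conjectured in \cite{NRSV21}, where the analogue for the prime $2$ is proved. Both are predicted by the Alperin--McKay--Navarro conjecture \cite{Nav04}, for which a reduction to simple groups has recently been given in \cite{Che26}. The corresponding result for $|P:P'|$, with no Galois action, is in \cite{GRSV25}.

Like the proof in \cite{KMRS26}, ours builds on the results of Rizo, Schaeffer Fry and Vallejo \cite{RSV20} on the case $\kappa(G)=3$, on Ketchum's theorem for almost simple groups \cite{Ket25}, and on the list of groups with at most nine conjugacy classes. In particular, it depends on the classification of finite simple groups. What we simplify is the passage from these results to arbitrary groups, which is the subject of \cite{KMRS26}.

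Most of the work there concerns a minimal normal subgroup $N$ such that $G/N$ has nontrivial cyclic Sylow $3$-subgroups. For abelian $N$, a new case of the blockwise Isaacs--Navarro conjecture is proved \cite[Thm.~B]{KMRS26}. For nonabelian $N$, the argument branches according to the orbits of $P$ on the simple factors, and uses Brauer's structure theory for groups with cyclic Sylow subgroups. We replace both arguments by the following result.

\begin{theoA}\label{thm:B}
Let $G$ be a finite group, $P\in\Syl_3(G)$ and $N\normal G$, and suppose that $NP/N$ is cyclic and nontrivial. If $\kappa(G)\le 9$, then $\kappa(NP)\le 9$.
\end{theoA}

Its proof uses only basic block theory. The idea is to count characters in all the blocks of $G/N$ of maximal defect inside $B_0(G)$, and not only in $B_0(G/N)$. If there are few such blocks, then $\bN_G(P)$ has short orbits on the relevant characters of $N$.

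The other cases also become shorter. The case analysis for $3\nmid|G:N|$ and nonabelian $N$ becomes a count of multisets. The additional information needed about simple groups follows in a few lines from the Steinberg character and an extension theorem of Navarro and Tiep. No result of \cite{KMRS26} is used, and \cite[Thm.~B]{KMRS26} is bypassed rather than reproved.

Section~\ref{sec:aux} collects the tools, and Section~\ref{sec:B} proves Theorem~\ref{thm:B}. In Section~\ref{sec:red} we deduce Theorem~\ref{thm:A} from the statements on simple groups in Section~\ref{sec:simple}.

\section{Auxiliary results}\label{sec:aux}

All groups are finite and all blocks are $3$-blocks. Throughout, $P$ is a Sylow $3$-subgroup of $G$. The material in this section is essentially known.

\subsection{Galois action and principal blocks}

We write $\Irrs(G)$ for the set of $\sigma$-fixed irreducible characters of $G$ of $3'$-degree, and $\Irrs(B)$ for those in a block $B$. The part of a character $\Psi$ that lies in $B$ is $\Psi_B$. If $U$ acts on $G$ by automorphisms, then $\X(G)^U$ is the set of $U$-invariant members of $\X(G)$.

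On each cyclotomic field, $\sigma$ has $3$-power order. It fixes character values on $3$-regular elements, so it stabilizes every block. Since $\X(P)=\Irr(P/\Phi(P))$, we have
\[
\kappa(P)=|P:\Phi(P)|.
\]
We use freely that $\X(G/N)\subseteq\X(G)$ for $N\normal G$, and that $\X(G_1\times G_2)=\X(G_1)\times\X(G_2)$. Also, $B_0(G)$ covers only $B_0(N)$, and no other block covers $B_0(N)$ if $G/N$ is a $3$-group \cite[Ch.~9]{Nav98}.

\begin{lem}\label{lem:principal}
Let $\chi\in\Irrs(G)$. Then $\chi\in\X(G)$ in each of the following cases:
\begin{enumerate}
\item the image of $\bC_G(P)$ in $G/\ker\chi$ is a $3$-group;
\item $\chi$ is a product of two members of $\X(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Work modulo a maximal ideal of the algebraic integers containing $3$. An irreducible character $\psi$ of $3'$-degree lies in $B_0(G)$ if and only if $|x^G|\psi(x)\equiv|x^G|\psi(1)$ for all $x\in G$. The classes of $3'$-size are those that meet $\bC_G(P)$, so the condition says that $\psi(x)\equiv\psi(1)$ for all $x\in\bC_G(P)$. In both cases $\chi$ satisfies this.
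\end{proof}

The next observation is a variant of \cite[Lem.~2.1]{NT19}.

\begin{lem}\label{lem:fixed}
Let $\Psi$ be a $\sigma$-fixed character of $G$ of $3'$-degree, invariant under a (possibly trivial) $3$-group $U$ acting on $G$. Then some $U$-invariant $\chi\in\Irrs(G)$ has $3\nmid[\Psi,\chi]$.
\end{lem}

\begin{proof}
The group $U\times\langle\sigma\rangle$ acts on $\Irr(G)$ as a $3$-group, so each of its nontrivial orbits contributes a multiple of $3$ to $\Psi(1)=\sum_\chi[\Psi,\chi]\chi(1)$.
\end{proof}

We need two classical results. For the first, see \cite[(6.4) and (6.7)]{Nav98} and the remarks preceding \cite[Thm.~9.24]{Nav98}. The second is from \cite{Alp76,Dad77}.

\begin{thm}[Brauer]\label{thm:brauer}
Let $P\bC_G(P)\le H\le G$. Then $B_0(H)^G=B_0(G)$. If $\psi\in\Irr(H)$ has $3'$-degree and lies in a block $b$ for which $b^G$ is defined, then $b^G$ is the unique block $B$ of $G$ such that $(\psi^G)_B$ has $3'$-degree.
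\end{thm}

\begin{thm}[Alperin--Dade]\label{thm:AD}
If $P\le K\normal G$ and $G=K\bC_G(P)$, then restriction is a bijection from $\Irr(B_0(G))$ onto $\Irr(B_0(K))$, and hence from $\X(G)$ onto $\X(K)$.
\end{thm}

\subsection{Characters over a normal subgroup}

In this subsection $N\normal G$, and we set
\[
\Y=\{\chi_N : \chi\in\X(NP)\}.
\]
The formula for $\kappa(NP)$ below should be compared with \cite[Lem.~2.5]{NRSV21}. The argument for $\kappa(P)$ is modelled on the character-theoretic proof of Tate's theorem in \cite[Ch.~6]{Isa76}.

\begin{lem}\label{lem:NP}
Let $f=\kappa(NP/N)$ and $Q=P\cap N$.
\begin{enumerate}
\item We have $\Y\subseteq\X(N)^P$ and $\kappa(NP)=f\,|\Y|$.
\item If $N=\bO^3(N)$, then $\Y=\X(N)^P$, and
\[
\kappa(NP)=f\,|\X(N)^P|,\qquad \kappa(P)=f\,|\X(Q)^P|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $NP/N$ is a $3$-group, each $\chi\in\X(NP)$ is irreducible on $N$, so $\chi_N\in\X(N)^P$. By Gallagher's theorem, the extensions of $\chi_N$ to $NP$ are the distinct characters $\lambda\chi$ with $\lambda\in\Irr(NP/N)$ linear. They all lie in $B_0(NP)$, and $\lambda\chi$ is $\sigma$-fixed exactly when $\lambda$ is.

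(ii) Let $\theta\in\Irrs(N)$ be $P$-invariant. Its determinantal order is prime to $3$, because $N=\bO^3(N)$. Hence it has a unique extension $\hat\theta\in\Irr(NP)$ of determinantal order prime to $3$ \cite[Cor.~6.28]{Isa76}. By uniqueness, $\hat\theta$ is $\sigma$-fixed. This gives $\Y=\X(N)^P$ and the first formula.

The second formula follows from (i), applied to $Q\normal P$, once we show that each $\lambda\in\X(Q)^P$ extends to a member of $\X(P)$. Lemma~\ref{lem:fixed}, applied to $\lambda^N$, gives a $P$-invariant $\theta\in\Irrs(N)$ with $3\nmid[\theta_Q,\lambda]$. The part of $\hat\theta_P$ that lies over $\lambda$ is $\sigma$-fixed and has degree $[\theta_Q,\lambda]$. By Lemma~\ref{lem:fixed} it has a constituent in $\X(P)$. This constituent is linear, so it extends $\lambda$.
\end{proof}

Part (i) of the next result combines \cite[Lem.~4.3]{Mur94} with the argument of \cite[Lem.~2.4]{RSV20}. Part (ii) is a form of \cite[Thm.~B]{GRSV25} and \cite[Prop.~2.8]{KMRS26}, which we prove directly from block orthogonality.

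\begin{pro}\label{pro:over}
Let $\theta\in\Y$.
\begin{enumerate}
\item Some member of $\X(G)$ lies over $\theta$.
\item If $3$ divides $|G:N|$ and $B$ is any block of $G$, then the number of members of $\Irrs(B)$ over $\theta$ is a multiple of $3$.
\end{enumerate}
In particular, if $3$ divides $|G:N|$, then at least three members of $\X(G)$ lie over $\theta$.
\end{pro}

\begin{proof}
Let $\hat\theta\in\X(NP)$ extend $\theta$. By Theorem~\ref{thm:AD}, $\hat\theta$ extends to some $\psi\in\X(NP\bC_G(P))$. The $\sigma$-fixed character $(\psi^G)_{B_0(G)}$ has $3'$-degree by Theorem~\ref{thm:brauer}, so Lemma~\ref{lem:fixed} gives (i).

For (ii), put $e_\chi=[\theta,\chi_N]$ and $\Psi=\sum_{\chi\in\Irr(B)}e_\chi\chi$. If $g\in NP\setminus N$, then the $3$-part of $g$ is not in $N$, and block orthogonality \cite[Cor.~5.11]{Nav98} gives
\[
\Psi(g)=\frac1{|N|}\sum_{n\in N}\theta(n)\sum_{\chi\in\Irr(B)}\overline{\chi(n)}\chi(g)=0.
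\]
Consequently
\[
\sum_{\chi\in\Irr(B)}e_\chi^2=[\Psi_N,\theta]=|NP:N|\,[\Psi_{NP},\hat\theta]\equiv0\pmod 3.
\]
A character $\chi$ over $\theta$ has degree $e_\chi|G:G_\theta|\theta(1)$, which is prime to $3$ exactly when $e_\chi$ is. Since $1$ is the only nonzero square modulo $3$, the number of irreducible characters of $3'$-degree in $B$ over $\theta$ is a multiple of $3$. So is the number of $\sigma$-fixed ones, because $\sigma$ acts with $3$-power order.
\end{proof}

Taking $N=1$, and then counting fixed points, we obtain the following (see also \cite{RSV20}).

\begin{cor}\label{cor:three}
If $3$ divides $|G|$, then $3$ divides $|\Irrs(B)|$ for every block $B$ of $G$, and $3$ divides $|\X(G)^U|$ for every $3$-group $U$ acting on $G$ by automorphisms.
\end{cor}

\begin{lem}\label{lem:extend}
Let $\theta\in\Irr(N)$ and $T=G_\theta$. If $3\nmid|G:T|$ and $\theta$ extends to some $\hat\theta\in\X(T)$, then at least $\kappa(T/N)$ members of $\X(G)$ lie over $\theta$.
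\end{lem}

\begin{proof}
By Gallagher's theorem and the Clifford correspondence, the characters $(\mu\hat\theta)^G$ with $\mu\in\X(T/N)$ are distinct members of $\Irrs(G)$ over $\theta$. Lemma~\ref{lem:principal}(ii) shows that $\mu\hat\theta$ lies in $B_0(T)$, so $(\mu\hat\theta)^G$ lies in $B_0(G)$ by \cite[Cor.~6.2 and Thm.~6.7]{Nav98}.
\end{proof}

\subsection{Groups with few characters}

\begin{thm}[{\cite[Thm.~A]{RSV20}}]\label{thm:cyclic}
If $P>1$, then $\kappa(G)=3$ if and only if $P$ is cyclic.
\end{thm}

Clearly $\kappa(G)=1$ if $P=1$. If $P$ is noncyclic, then $\kappa(G)\in\{6,9,12,\dots\}$ by Theorem~\ref{thm:cyclic} and Corollary~\ref{cor:three}. Our last tool is read off from the lists of groups with at most nine conjugacy classes.

\begin{thm}[{\cite{VLVL85}}]\label{thm:classes}
If $|\Irr(G)|\le9$ and $P$ is elementary abelian and normal in $G$, then $|P|\le9$.
\end{thm}

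\section{Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Use bars for images modulo $N$, let $\Y$ be as in Section~\ref{sec:aux}, and set
\[
H=N\bN_G(P),\qquad M=NP\bC_G(P),\qquad E=H/M.
\]
Then $\bar H=\bN_{\bar G}(\bar P)$, and $E$ is a $3'$-quotient of $\bar H$. We bound $|\Y|$ by counting two disjoint subsets of $\X(G)$.

\medskip
\textit{Characters whose kernel does not contain $N$.}
By Theorem~\ref{thm:AD}, every member of $\Y$ extends to $M$ and so is $M$-invariant. Thus $E$ acts on $\Y$. Let $r$ be the number of its orbits on $\Y\setminus\{1_N\}$. Two $P$-invariant irreducible characters of $N$ that are $G$-conjugate are already $\bN_G(P)$-conjugate, by Sylow's theorem in the inertia group. Hence distinct $E$-orbits lie in distinct $G$-orbits, and Proposition~\ref{pro:over} gives at least $3r$ members of $\X(G)$ whose kernel does not contain $N$.

\medskip
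\textit{Characters whose kernel contains $N$.}
Since $\bar P$ is a cyclic Sylow $3$-subgroup of $\bar G$, its centralizer has index at most $2$ in $\bar H$ and has the form $\bar P\times L$, where $L$ is a normal $3'$-subgroup of $\bar H$. Let $E_0$ be the image of $L$ in $E$, so that $|E:E_0|\le2$. Let $s$ be the number of $E$-orbits on $\Irr(E_0)$, and choose $\mu_1,\dots,\mu_s\in\Irr(E)$, one over each orbit.

As characters of $\bar H$, the $\mu_i$ lie over nonconjugate characters of $L$. They therefore belong to distinct blocks of $\bar H$, each with defect group $\bar P$. By Brauer's first main theorem, these blocks induce to distinct blocks $\bar B_1,\dots,\bar B_s$ of $\bar G$. By Theorem~\ref{thm:brauer},
\begin{equation}\label{eq:part}
\text{$\bar B_i$ is the unique block $\bar B$ of $\bar G$ such that $(\mu_i^{\bar G})_{\bar B}$ has $3'$-degree.}
\end{equation}
Each $\mu_i$ is $\sigma$-fixed, being a character of a $3'$-group. So $\Irrs(\bar B_i)$ is nonempty by Lemma~\ref{lem:fixed}, and it has at least three members by Corollary~\ref{cor:three}.

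As a character of $H$, on the other hand, $\mu_i$ lies in $B_0(H)$ by Lemma~\ref{lem:principal}(i). Thus $(\mu_i^G)_{B_0(G)}$ has $3'$-degree, again by Theorem~\ref{thm:brauer}. Every block of $\bar G$ is contained in a single block of $G$, so this character is the sum of the $(\mu_i^{\bar G})_{\bar B}$ over the blocks $\bar B$ contained in $B_0(G)$. By \eqref{eq:part}, $\bar B_i$ is one of them. We obtain at least $3s$ members of $\X(G)$ whose kernel contains $N$.

\medskip
\textit{Conclusion.}
We have shown that
\[
3r+3s\le\kappa(G)\le9.
\]
We claim that $|\Y|\le5$. This is clear if $r=0$. Otherwise $s\le2$ and $rs\le2$. The $3'$-group $E_0$ has at most $2s-1$ irreducible characters, and the only groups with at most three are $1$, $\mathsf C_2$, $\mathsf C_3$ and $\mathsf S_3$. Therefore $|E_0|\le s$, and
\[
|\Y|\le1+r|E|\le1+2rs\le5,
\]
as claimed. By Lemma~\ref{lem:NP}(i), $\kappa(NP)=3|\Y|\le15$.

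Finally, let $K=\bO^3(NP)$, so that $K\le N$ and $KP=NP$. Lemma~\ref{lem:NP}(ii) gives $\kappa(NP)=\kappa(NP/K)\,|\X(K)^P|$. The first factor is a power of $3$ greater than $1$. The second is $1$ or a multiple of $3$, by Corollary~\ref{cor:three}. Hence $\kappa(NP)$ is $3$ or a multiple of $9$, and so $\kappa(NP)\le9$.
\end{proof}

\section{Reduction of Theorem \ref{thm:A}}\label{sec:red}

If $\kappa(G)\in\{6,9\}$, then $P$ is noncyclic by Theorem~\ref{thm:cyclic}, so $|P:\Phi(P)|\ge9$. Theorem~\ref{thm:A} therefore follows from the next statement, whose proof uses the results of Section~\ref{sec:simple}.

\begin{thm}
If $\kappa(G)\le9$, then $\kappa(P)\le9$.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order, so that $\kappa(P)\ge27$. If $1<K\normal G$, then $\kappa(G/K)\le9$. Thus $P/(P\cap K)$ can be generated by two elements while $P$ cannot, and so $P\cap K\not\le\Phi(P)$. In particular, $\bO_{3'}(G)=1$.

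Fix a minimal normal subgroup $N$ of $G$, and let $\Y$ be as in Section~\ref{sec:aux}. Either $N$ is an elementary abelian $3$-group not contained in $\Phi(P)$, or $N$ is the direct product of the $t$ conjugates of a nonabelian simple group $S$ of order divisible by $3$.

In the second case $\Y=\X(N)^P$ by Lemma~\ref{lem:NP}(ii), and we put $U=\bN_P(S)$. Each $\phi\in\X(S)^U$ determines a character $\phi^*\in\X(N)^P$, whose component on $S^x$ is $\phi^x$ for $x\in P$ and whose other components are trivial. If $P$ is transitive on the simple factors, then $\phi\mapsto\phi^*$ is a bijection from $\X(S)^U$ onto $\X(N)^P$.

\medskip
\textit{Step 1: $NP/N$ is cyclic.}

Suppose not. Then $\kappa(T/N)\ge6$ whenever $N\le T\le G$ and $3\nmid|G:T|$. Taking $T=G$, we see that at most three members of $\X(G)$ lie over nontrivial characters of $N$. Proposition~\ref{pro:over} and Lemma~\ref{lem:extend} now give:
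\begin{itemize}
\item[($\alpha$)] the nontrivial members of $\Y$ are all $G$-conjugate;
\item[($\beta$)] no nontrivial $\theta\in\Irr(N)$ with $3\nmid|G:G_\theta|$ extends to a member of $\X(G_\theta)$.
\end{itemize}

Suppose that $N$ is abelian. Choose $\lambda\in\Irr(P/\Phi(P))$ with $\theta=\lambda_N\ne1_N$. Then $P\le T=G_\theta$. Let $m=|T:P|$, and let $\delta$ be the composite of the transfer $T\to P/P'$ with $\lambda$. The transfer of $n\in N$ is a product of $m$ conjugates of $n$ under $T$, so $\delta_N=\theta^m$. As $m^2\equiv1\pmod3$, the linear character $\delta^m$ extends $\theta$. It has order $3$, so it lies in $\X(T)$ by Lemma~\ref{lem:principal}(i). This contradicts ($\beta$).

So $N$ is nonabelian. By ($\beta$) and Theorem~\ref{thm:simple}, there are nontrivial $\phi,\psi\in\X(S)^U$ that are not $\Aut(S)$-conjugate. By ($\alpha$), $\psi^*=(\phi^*)^g$ for some $g\in G$. Comparing components on $S$ gives $\psi=\phi^{xg}$ for some $x\in P$ with $xg\in\bN_G(S)$, a contradiction.

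\medskip
\textit{Step 2: $NP/N$ is nontrivial.}

Suppose that $P\le N$. If $N$ is abelian, then $P=N$, and $\bC_G(P)=P$ because $\bO_{3'}(G)=1$. Every irreducible character of $G$ has $3'$-degree by It\^o's theorem, and is $\sigma$-fixed because $P$ has exponent $3$. So $\Irr(G)=\X(G)$ by Lemma~\ref{lem:principal}(i), and Theorem~\ref{thm:classes} gives $|P|\le9$, a contradiction.

Thus $N$ is nonabelian, and $\bC_G(N)\le\bO_{3'}(G)=1$. Theorem~\ref{thm:ketchum} shows that $t\ge2$. Let $c$ be the number of $\Aut(S)$-orbits on $\X(S)$, and identify $\X(N)$ with $\X(S)^t$. The multiset formed by the $\Aut(S)$-orbits of the $t$ components of a character is preserved by $G$, and every multiset of size $t$ occurs. By Proposition~\ref{pro:over}(i) and Clifford's theorem,
\[
\kappa(G)\ge\binom{t+c-1}{t}.
\]
Now apply Theorem~\ref{thm:orbits}. If $t\ge3$, then $c\ge3$ gives $\kappa(G)\ge\binom53=10$. If $t=2$, then $S$ has noncyclic Sylow $3$-subgroups because $\kappa(P)\ge27$. In that case $c\ge4$, and $\kappa(G)\ge\binom52=10$. Both are impossible.

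\medskip
\textit{Final step.}

By Theorem~\ref{thm:B} and the two previous steps, $\kappa(NP)\le9$. Minimality gives $G=NP$. Since $\kappa(G)\ne\kappa(P)$, we have $G\ne P$. So $N$ is nonabelian, and $P$ is transitive on its simple factors. We pass to an almost simple group, as is done for the prime $2$ in \cite[Thm.~3.4]{NRSV21}.

Put $Q=P\cap N$ and $R=P\cap S$. We know that $|\X(N)^P|=|\X(S)^U|$. In the same way $|\X(Q)^P|=|\X(R)^U|$, because $Q$ is the direct product of the $P$-conjugates of $R$. As $\kappa(G/N)=3$, Lemma~\ref{lem:NP}(ii) gives
\[
|\X(S)^U|=\kappa(G)/3\le3,\qquad |\X(R)^U|=\kappa(P)/3\ge9.
\]
Let $A$ and $V$ be the images of $SU$ and $U$ in $\Aut(S)$. Then $A=SV$ is almost simple, $V\in\Syl_3(A)$ and $V\cap S=R$. Since $Q$ induces inner automorphisms on $S$, the group $A/S$ is a quotient of the cyclic group $U/Q$. Hence $f=\kappa(A/S)$ is $1$ or $3$. Lemma~\ref{lem:NP}(ii), applied to $S\normal A$, gives
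\[
\kappa(A)=f\,|\X(S)^U|\le3f,\qquad \kappa(V)=f\,|\X(R)^U|\ge9f.
\]
If $f=1$, then $V$ is noncyclic and $\kappa(A)\le3$, contrary to Theorem~\ref{thm:cyclic} and Corollary~\ref{cor:three}. If $f=3$, we contradict Theorem~\ref{thm:ketchum}.
\end{proof}

\section{Simple groups}\label{sec:simple}

It remains to state the results quoted above and to prove the alternative used in Step~1. The idea of using such an alternative comes from \cite[Thm.~3.1]{GRSV25} and \cite[Thm.~5.1(i)]{KMRS26}.

\begin{thm}\label{thm:simple}
Let $N$ be a minimal normal subgroup of $G$ with a nonabelian simple direct factor $S$ of order divisible by $3$, and let $U$ be a $3$-subgroup of $\bN_G(S)$. Then at least one of the following holds:
\begin{enumerate}
\item $\X(S)^U$ contains two nontrivial characters that are not $\Aut(S)$-conjugate;
\item some nontrivial $\theta\in\Irr(N)$ with $3\nmid|G:G_\theta|$ extends to a member of $\X(G_\theta)$.
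\end{enumerate}
\end{thm}

\subsection{Previous results}

The first statement is one direction of \cite[Thm.~A]{Ket25} when $\kappa(A)\in\{6,9\}$. For the remaining values $1$ and $3$, see Corollary~\ref{cor:three} and Theorem~\ref{thm:cyclic}.

\begin{thm}[Ketchum]\label{thm:ketchum}
If $A$ is almost simple, $V\in\Syl_3(A)$ and $\kappa(A)\le9$, then $|V:\Phi(V)|\le9$.
\end{thm}

\begin{thm}[{\cite[Thm.~C]{RSV20}}]\label{thm:orbits}
If $S$ is a nonabelian simple group of order divisible by $3$, then $\Aut(S)$ has at least three orbits on $\X(S)$. It has at least four if the Sylow $3$-subgroups of $S$ are noncyclic.
\end{thm}

The next result is due to Navarro and Tiep \cite[Thm.~3.3]{NT10}. We quote it in the form for minimal normal subgroups given by Hung \cite[Thm.~2.1]{Hun17}. It makes no reference to blocks.

\begin{thm}\label{thm:NT}
Let $N\not\cong\mathsf A_5$ be a nonabelian minimal normal subgroup of $G$. Then there is a nontrivial $\theta\in\Irr(N)$ of $3'$-degree such that $3\nmid|G:G_\theta|$ and $\theta$ extends to a character of $G_\theta$ with values in $\mathbb{Q}(e^{2\pi i/3})$.
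\end{thm}

Finally, we use two standard facts about a simple group $S$ of Lie type, other than the Tits group, of order divisible by $3$.
\begin{itemize}
\item[(L1)] If the defining characteristic is not $3$, then the Steinberg character lies in $B_0(S)$. See \cite[Lem.~3.6]{RSV20} or \cite[Thm.~1.3]{BLP21}: the order of the field size modulo $3$ is $1$ or $2$, and these are regular numbers.
\item[(L2)] If the defining characteristic is $3$ and $R\in\Syl_3(S)$, then $\bC_{\Aut(S)}(R)$ is a $3$-group. See \cite[Cor.~3.1.4]{GLS98}.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:simple}}

If $3\nmid|\Out(S)|$, then $U$ acts by inner automorphisms, and (i) follows from Theorem~\ref{thm:orbits}. So assume that $3$ divides $|\Out(S)|$. By the classification, $S$ is of Lie type, and it is neither $\mathsf A_5$ nor the Tits group.

Suppose that the defining characteristic is not $3$. The Steinberg character $\mathsf{St}$ is rational, $\Aut(S)$-invariant and of $3'$-degree, so it lies in $\X(S)^U$ by (L1). By Corollary~\ref{cor:three}, $\X(S)^U$ has a member other than $1_S$ and $\mathsf{St}$. This member is not conjugate to the invariant character $\mathsf{St}$, so (i) holds.

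Suppose that the defining characteristic is $3$. We prove (ii), and by inflation we may assume that $\bC_G(N)=1$. An element of $G$ that centralizes a Sylow $3$-subgroup of $N$ normalizes each simple factor and centralizes a Sylow $3$-subgroup of it. By (L2), such an element has $3$-power order. Now take $\theta$ and its extension $\hat\theta\in\Irr(G_\theta)$ from Theorem~\ref{thm:NT}. Since $\sigma$ fixes $e^{2\pi i/3}$, we have $\hat\theta\in\Irrs(G_\theta)$. By what we have just seen, the centralizer of a Sylow $3$-subgroup of $G_\theta$ is a $3$-group. So $\hat\theta\in\X(G_\theta)$ by Lemma~\ref{lem:principal}(i). \qed

\medskip
This completes the proof of Theorem~\ref{thm:A}.

\end{document}
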